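\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\rank}{rank}

\title[Sharp Scales for Vietoris--Rips Reconstruction]{Sharp Scales for Vietoris--Rips Reconstruction of Metric Graphs and Spaces of Curvature Bounded Above}
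\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantitative versions of Latschev's theorem give sufficient conditions under which the Vietoris--Rips complex $\Ri_\beta(S)$ of a noisy sample has the homotopy type of the sampled space. We give conditions that are both necessary and sufficient. Let $\G$ be a metric graph whose shortest cycle has length $\ell$. We prove that $\Ri_\beta(S)\simeq\G$ for all $S$ with $d_{GH}(\G,S)<\nu$ if and only if $6\nu\leq\beta\leq\ell/3-2\nu$. When $\nu>\ell/24$, a single finite sample fails at every scale. We also obtain an exact criterion for compact $n$--dimensional geodesic spaces of curvature at most $\kappa$. It holds beyond the convexity radius, on a range that is optimal for every closed manifold of constant curvature. Finally, we show that a graph embedded in $\R^d$ with distortion $\delta$ is recovered by path-based Vietoris--Rips complexes under Hausdorff noise of order $\ell/\delta^2$. The previous bound had order $\ell/\delta^3$, and no method can improve the new exponent.
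\end{abstract}

\maketitle

\section{Introduction}
This paper determines the scales at which the Vietoris--Rips complex of a noisy sample is guaranteed to recover a metric graph, and more generally a space of curvature bounded above. For a metric space $S$ and $\beta>0$, the simplices of the Vietoris--Rips complex $\Ri_\beta(S)$ are the non-empty finite subsets of $S$ of diameter less than $\beta$.

Hausmann \cite{hausmann} proved that $|\Ri_\beta(M)|\simeq M$ for a closed Riemannian manifold $M$ and small $\beta$. Latschev \cite{latschev} showed that the complex may instead be built on any metric space close enough to $M$ in the Gromov--Hausdorff distance. Two parameters are involved, the scale and the noise.

\begin{definition}[Faithful Pair]
A pair $(\beta,\nu)$ of positive numbers is \emph{faithful} for a compact metric space $X$ if $|\Ri_\beta(S)|\simeq X$ for every metric space $S$ with $d_{GH}(X,S)<\nu$.
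\end{definition}

We ask exactly which pairs are faithful.

\subsection{Motivation}
Metric graphs model road networks and other branching structures that are observed only through inexact distances between sample points \cite{aanjaneya}. The Vietoris--Rips complex can be built from these distances alone, but a scale has to be chosen. If the scale is too small, the noise creates cycles. If it is too large, true cycles are filled in. A description of all faithful pairs locates both transitions, and it tells us how accurate the data must be before any scale can be trusted.

\subsection{Related Work}
We write $\rho(X)$ for the convexity radius of $X$, and $\ell(X)$ for the infimum of the lengths of isometrically embedded circles. A ball that contains two antipodal points of such a circle is not uniquely geodesic, so $\rho\leq\ell/4$. For a metric graph, equality holds and $\ell$ is the length of a shortest cycle. Expressions with $\sqrt\kappa$ in the denominator are read as $\infty$ when $\kappa\leq0$.

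Our starting point is the work of Majhi \cite{majhi-graph}, which recovers a metric graph $\G$ when
\begin{equation}\label{eqn:majhi}
6\,d_{GH}(\G,S)<\beta<\tfrac34\rho(\G)=\tfrac{3}{16}\ell(\G).
\end{equation}
The arXiv version prints $3$ in place of $6$. Its proof uses a correspondence of distortion less than $\beta/3$, which is condition \eqref{eqn:majhi}, and Theorem~\ref{thm:graph} below shows that the statement is false with any constant smaller than $6$.

The method was extended to manifolds in \cite{majhi-manifold} and to spaces of curvature at most $\kappa$ in \cite{kmt}. These papers require $14\nu\leq\beta$ and $\beta+2\nu<\min\{\rho,\pi/(4\sqrt\kappa)\}$. The strongest result we know is due to Oudot and Waas \cite{oudot-waas}, who also treat spaces with a filtration function. For an unfiltered compact space, their theorem says that $(\beta,\nu)$ is faithful when
\begin{equation}\label{eqn:ow}
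\beta+2\nu\leq\min\Big\{\rho(X),\frac{\pi}{2\sqrt\kappa}\Big\}
\quad\text{and}\quad
\mathcal J\cdot(\beta+2\nu)\leq\beta-2\nu .
\end{equation}
Here $\mathcal J$ is the supremum of the ratio of circumradius to diameter over sets of diameter less than $\beta+2\nu$. For graphs, \eqref{eqn:ow} reads $6\nu\leq\beta\leq\ell/4-2\nu$. Both \eqref{eqn:majhi} and \eqref{eqn:ow} then allow noise up to $\ell/32$.

In the absence of noise, the optimal scale is $\ell/3$ for graphs \cite{virk} and $\arccos(-1/(n+1))$ for the unit $n$--sphere \cite{lmo}. M\'emoli and Wang \cite{memoli-wang} extend Hausmann's theorem for manifolds up to the first positive critical value of the diameter function. On the negative side, Chambers et al.\ \cite{chambers} showed that uncertain edges can create spurious topology in planar Rips complexes. Attali et al.\ \cite{attali} found tight sampling bounds for unions of balls around sets of positive reach.

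For an embedded graph $\G\subset\R^d$ of distortion $\delta$, Fasy et al.\ \cite{fasy} introduced the path-based complexes $\Ri^\eps_\beta(S)$. The second main theorem of \cite{majhi-graph} gives $|\Ri^\eps_\beta(S)|\simeq\G$ when
\begin{equation}\label{eqn:majhi-h}
4d_H(\G,S)<\eps
\quad\text{and}\quad
(72\delta^2+66\delta+2)\eps\leq\beta<\frac{\ell}{6\delta}.
\end{equation}
Komendarczyk, Majhi, and Mitra \cite{kmm} assume instead that a large-scale distortion, which depends on $\eps$, is below $6/5$. Their theorem allows cusps, but it yields no noise bound in terms of $\delta$ and $\ell$. They work with circumcenters of sets of diameter up to $\ell/3$, and their argument could also be adapted to prove the sufficiency half of Theorem~\ref{thm:graph}.

\subsection{Our Contribution}
We enlarge the ranges \eqref{eqn:majhi}, \eqref{eqn:ow}, and \eqref{eqn:majhi-h}, and we prove converses. The positive results use a nerve lemma for flag complexes in place of barycentric subdivision. The converses use samples in which a few distances are shortened and the others are lengthened.

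Section~\ref{sec:prelim} fixes notation and proves the nerve lemma. In Section~\ref{sec:graph}, we find all faithful pairs of a metric graph that is not a tree.

\begin{restatable*}[Faithful Pairs of a Metric Graph]{theorem}{thmgraph}\label{thm:graph}
Let $\G$ be a metric graph and $\beta,\nu>0$. The pair $(\beta,\nu)$ is faithful for $\G$ if
\[
6\nu\leq\beta\leq\frac{\ell(\G)}{3}-2\nu .
\]
If $\G$ is not a tree, then no other pair is faithful.
\end{restatable*}

The resulting bound on the noise cannot be relaxed even if the scale is chosen after seeing the sample.

\begin{restatable*}[Noise Threshold]{theorem}{thmnoise}\label{thm:noise}
Let $\G$ be a metric graph with $\ell=\ell(\G)<\infty$. If $d_{GH}(\G,S)<\ell/24$, then $|\Ri_{\ell/4}(S)|\simeq\G$. For every $\nu>\ell/24$, there is a finite metric space $S$ with $d_{GH}(\G,S)<\nu$ such that $|\Ri_\beta(S)|\not\simeq\G$ for all $\beta>0$.
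\end{restatable*}

Section~\ref{sec:cba} treats all dimensions $1\leq n\leq\infty$. Let $J_X(R)$ be the supremum of the circumradii of finite subsets of $X$ of diameter less than $R$. Let $J_{\kappa,n}(R)$ be the circumradius of the regular $n$--simplex of side $R$ in constant curvature $\kappa$, given explicitly by \eqref{eqn:J}.

\begin{restatable*}[Faithful Pairs under an Upper Curvature Bound]{theorem}{thmcba}\label{thm:cba}
Let $X$ be a compact geodesic space of curvature at most $\kappa$ and dimension at most $n$. Let $\beta,\nu>0$ satisfy
\[
\beta+2\nu\leq\Delta(X):=\min\left\{\frac{\ell(X)}{3},\ \frac{1}{\sqrt\kappa}\arccos\Big(\frac{-1}{n+1}\Big)\right\}.
\]
Then $(\beta,\nu)$ is faithful for $X$ if and only if $J_X(\beta+2\nu)\leq\beta-2\nu$. In particular, it is faithful if $J_{\kappa,n}(\beta+2\nu)\leq\beta-2\nu$.
\end{restatable*}

Corollary~\ref{cor:forms} shows that both $\Delta(X)$ and $J_{\kappa,n}$ are optimal for every closed manifold of constant curvature. Section~\ref{sec:embedded} turns to Euclidean samples.

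\begin{restatable*}[Recovery of Embedded Metric Graphs]{theorem}{thmemb}\label{thm:emb}
Let $\G\subset\R^d$ be an embedded metric graph with $\delta(\G)\leq\delta<\infty$ and $\ell(\G)\geq\ell$. Let $S\subset\R^d$ and $\eps,\beta>0$ satisfy
\[
4d_H(\G,S)<\eps
\quad\text{and}\quad
(3\delta+1)\eps\leq\beta\leq\frac{\ell}{3\delta}-\frac{\eps}{2}.
\]
Then $|\Ri^\eps_\beta(S)|\simeq\G$.
\end{restatable*}

Suitable $\eps$ and $\beta$ exist whenever $d_H(\G,S)<\ell/(36\delta^2+18\delta)$, whereas \eqref{eqn:majhi-h} forces $d_H(\G,S)<\ell/(1728\delta^3)$. By Proposition~\ref{prop:order}, our noise bound and both bounds on $\beta$ are optimal up to absolute constant factors.

\section{Preliminaries}\label{sec:prelim}
This section collects our conventions and the topological tool behind all of the positive results.

\subsection{Metric Spaces}
In a metric space $(X,d)$, the open ball of radius $r$ about $x$ is denoted by $\B(x,r)$.

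\begin{definition}[Circumradius]
For a non-empty finite set $A\subset X$ and for $R>0$, put
\[
\rad(A)=\inf_{x\in X}\max_{a\in A}d(x,a),
\qquad
J_X(R)=\sup\{\rad(A)\mid A\text{ finite},\ \diam(A)<R\}.
\]
\end{definition}

A \emph{correspondence} between metric spaces $X$ and $S$ is a set $\Cor\subset X\times S$ that projects onto both factors. Its \emph{distortion} is the supremum of $|d_X(x,y)-d_S(a,b)|$ over $(x,a),(y,b)\in\Cor$. The \emph{Gromov--Hausdorff distance} $d_{GH}(X,S)$ is half the infimum of the distortions of all correspondences. The Hausdorff distance in $\R^d$ is denoted by $d_H$.

\subsection{Simplicial Complexes}
The realization $|\K|$ of a simplicial complex $\K$ carries the weak topology. We view a point $h\in|\K|$ as the function on the vertex set given by its barycentric coordinates. The complex is \emph{flag} if every finite set of pairwise adjacent vertices is a simplex. Contractible spaces are non-empty by convention.

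A map $E\to B$ is a \emph{Serre microfibration} if every homotopy lifting problem for a disk $D^k$ can be solved on $D^k\times[0,t]$ for some $t>0$. Since $D^k$ is compact, the restriction of a product projection to an open subset has this property. We use the following result.

\begin{lemma}[{Weiss \cite[Lemma 2.2]{weiss}}]\label{lem:weiss}
A Serre microfibration with weakly contractible fibers is a Serre fibration, and hence a weak homotopy equivalence.
\end{lemma}

\subsection{A Nerve Lemma for Flag Complexes}
The next statement differs from the classical nerve theorem in that the sets attached to non-adjacent vertices may meet. It can also be derived from general results on homotopy colimits, such as \cite[Theorem A.3.1]{lurie}. We give a direct proof.

\begin{proposition}[Flag Nerve Lemma]\label{prop:nerve}
Let $\K$ be a flag complex with vertex set $V$. Let $\{U_v\}_{v\in V}$ be open subsets of a space $X$ that has the homotopy type of a CW complex. Assume that
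\begin{enumerate}[(a)]
\item $U_\sigma=\bigcap_{v\in\sigma}U_v$ is contractible for every simplex $\sigma$ of $\K$;
\item for every $x\in X$, the set $V_x=\{v\mid x\in U_v\}$ has an element adjacent to all of its other elements.
\end{enumerate}
Then $|\K|\simeq X$.
\end{proposition}

\begin{proof}
For $h\in|\K|$, let $\tau(h)$ be the simplex formed by the vertices at which $h$ attains its maximum. Put
\[
Z=\{(h,x)\in|\K|\times X\mid x\in U_{\tau(h)}\}.
\]
For all $h'$ near $h$ we have $\tau(h')\subset\tau(h)$, and so $U_{\tau(h')}\supset U_{\tau(h)}$. Thus $Z$ is open, and its projections to $|\K|$ and to $X$ are Serre microfibrations.

The fiber over $h$ is $U_{\tau(h)}$, which is contractible by (a). The fiber over $x$ is the open set $F_x=\{h\mid\tau(h)\subset V_x\}$. For $t\in[0,1]$, multiply the coordinates of $h\in F_x$ outside $V_x$ by $1-t$ and renormalize. This does not change $\tau(h)$, and it deformation retracts $F_x$ onto the full subcomplex spanned by $V_x$. That subcomplex is a cone, by (b) and the flag property.

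By Lemma~\ref{lem:weiss}, both projections are weak homotopy equivalences. Whitehead's theorem gives $|\K|\simeq X$.
\end{proof}

\begin{corollary}[Ball Criterion]\label{cor:ball}
Let $X$ be a metric space with the homotopy type of a CW complex. Let $\Cor\subset X\times S$ be a correspondence of distortion at most $\eta$, and let $0<r\leq\beta-\eta$. Assume that $\bigcap_{a\in A}\B(a,r)$ is contractible for every non-empty finite $A\subset X$ with $\diam(A)<\beta+\eta$. Then $|\Ri_\beta(S)|\simeq X$.
\end{corollary}

\begin{proof}
Let $\K$ be the flag complex with vertex set $\Cor$ in which $(x,a)$ and $(y,b)$ are adjacent when $d_S(a,b)<\beta$. The projection $q:\K\to\Ri_\beta(S)$ is simplicial. So is any section $s$ of $q$ on the vertices, and $s\circ q$ is contiguous to the identity. Hence $|\K|\simeq|\Ri_\beta(S)|$.

We apply Proposition~\ref{prop:nerve} with $U_{(x,a)}=\B(x,r)$. A simplex of $\K$ projects to a subset of $X$ of diameter less than $\beta+\eta$, which gives (a). For $z\in X$, choose $(z,c)\in\Cor$. This vertex lies in $V_z$, and every $(x,a)\in V_z$ satisfies $d_S(a,c)<r+\eta\leq\beta$. This gives (b).
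\end{proof}

\subsection{Metric Graphs}
A \emph{metric graph} $(\G,d_\G)$ is a finite connected graph with positive edge lengths, equipped with its length metric. Loops and multiple edges are allowed. A shortest cycle is isometrically embedded and has length $\ell(\G)$. For a tree, $\ell(\G)=\infty$.

Every loop shorter than $\ell(\G)$ is null-homotopic. The universal cover of $\G$ is a metric tree, in which two distinct lifts of a point are at distance at least $\ell(\G)$.

\begin{theorem}[{Virk \cite[Theorem 4.12]{virk}}]\label{thm:virk}
For a metric graph $\G$ and $\beta>0$, we have $|\Ri_\beta(\G)|\simeq\G$ if and only if $\beta\leq\ell(\G)/3$.
\end{theorem}

We use only the ``only if'' part.

\section{Abstract Metric Graphs}\label{sec:graph}
We first verify the intersection hypothesis of the nerve lemma in a graph. We then construct the samples needed for the converse, and finally prove Theorems~\ref{thm:graph} and~\ref{thm:noise}.

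\subsection{Intersections in a Metric Graph}
Finitely many pairwise intersecting convex subsets of a tree have a common point. This Helly property passes to small subsets of a graph.

\begin{proposition}[Helly Property]\label{prop:helly}
Let $\G$ be a metric graph, $\ell=\ell(\G)$, and let $a_0,\dots,a_k\in\G$ have pairwise distances less than $\ell/3$. Let $U_i\subset\B(a_i,\ell/3)$ be non-empty connected open sets, any two of which meet. Then $\bigcap_iU_i$ is contractible.
\end{proposition}

\begin{proof}
Fix a lift $\tilde a_0$ of $a_0$ to the universal cover. Choose lifts $\tilde a_i$ at distance less than $\ell/3$ from $\tilde a_0$. For any $i,j$, some lift of $a_j$ is at distance less than $\ell/3$ from $\tilde a_i$. That lift is at distance less than $\ell$ from $\tilde a_j$, so it equals $\tilde a_j$. Thus $d(\tilde a_i,\tilde a_j)<\ell/3$.

The covering map sends $\B(\tilde a_i,\ell/3)$ homeomorphically onto $\B(a_i,\ell/3)$. Let $\widetilde U_i$ be the copy of $U_i$ in the former ball. It is a connected open subset of a tree, hence convex. The lifts of a point of $U_i\cap U_j$ to $\widetilde U_i$ and to $\widetilde U_j$ are at distance less than $\ell$, so they coincide. Therefore the sets $\widetilde U_i$ meet pairwise, and $\bigcap_i\widetilde U_i$ is homeomorphic to $\bigcap_iU_i$. The former set is convex and non-empty, hence contractible.
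\end{proof}

The number $\ell/3$ is also where the circumradius jumps.

\begin{proposition}[Trisected Loop]\label{prop:trisect}
Let $X$ be a geodesic space with a shortest non-contractible loop, of length $\ell$. If $A$ consists of three points that divide this loop into equal arcs, then $\diam(A)\leq\ell/3\leq\rad(A)$.
\end{proposition}

\begin{proof}
The first inequality is clear. Suppose that $x$ is at distance less than $\ell/3$ from all three points. Geodesics from $x$ to these points split the loop into three loops shorter than $\ell$. All three are null-homotopic, so the original loop is null-homotopic, a contradiction.
\end{proof}

\subsection{Samples with Shortcuts}
In this subsection, $(X,d)$ is any compact metric space. Fix $\eta,\mu>0$. Let $S$ be a finite set, partitioned into \emph{blocks}, and let $p:S\to X$ be a map. We abbreviate $d(p(u),p(v))$ to $d(u,v)$. Assign weights $w(u,v)$ to pairs of distinct points of $S$ so that
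\begin{enumerate}[(i)]
\item $w(u,v)=\max\{d(u,v),\mu\}+\eta$ if $u$ and $v$ lie in different blocks;
\item on each block, $w$ is a metric with $|w-d|\leq\eta$.
\end{enumerate}
A \emph{chain} is a finite sequence of points of $S$ with consecutive terms distinct. A step of a chain is \emph{inner} if it stays in a block, and \emph{outer} otherwise. Let $d_S(u,v)$ be the least total weight of a chain from $u$ to $v$. This is a metric on $S$. By (ii), the minimum is attained by a chain with no two consecutive inner steps. We call such a chain \emph{reduced}.

\begin{proposition}[Shortcut Metric]\label{prop:shortcut}
Let $S'\subset S$ be such that every point of $X$ is within distance $\mu$ of $p(S')$. Then $(S',d_S)$ satisfies $2d_{GH}(X,S')\leq\eta+3\mu$.
\end{proposition}

\begin{proof}
Outer steps have weight at least $d+\eta$, and inner steps have weight at least $d-\eta$. In a reduced chain, the inner steps outnumber the outer steps by at most one. Hence $d_S\geq d-\eta$. Also, $d_S\leq w\leq d+\eta+\mu$. So the correspondence $\{(x,u)\in X\times S'\mid d(x,p(u))\leq\mu\}$ has distortion at most $\eta+3\mu$.
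\end{proof}

We use a single block to plant a maximal simplex, and we detect it by the Euler characteristic.

\begin{lemma}[Obstruction]\label{lem:obstruction}
Let $X$ be a compact metric space and $\beta,\nu>0$. If $J_X(\beta+2\nu)>\beta-2\nu$, then some finite metric space $S$ satisfies $d_{GH}(X,S)<\nu$ and $|\Ri_\beta(S)|\not\simeq X$.
\end{lemma}

\begin{proof}
By hypothesis, there are a non-empty finite set $A\subset X$ and a number $0<\eta<2\nu$ with $\diam(A)<\beta+\eta$ and $\rad(A)>\beta-\eta$. Choose $\mu>0$ and $b$ such that
\[
\eta+3\mu<2\nu
\quad\text{and}\quad
\max\{0,\ \beta-\eta,\ \diam(A)-\eta\}<b<\beta .
\]
Let $N\subset X$ be a finite $\mu$--dense set. On the disjoint union $N\sqcup A$, take as blocks the singletons of $N$ and the set $A$, with $w=\min\{d+\eta,b\}$ on distinct points of $A$. Condition (ii) holds. For $T\subset A$, let $S_T=N\sqcup T$ carry the restriction of $d_S$. Proposition~\ref{prop:shortcut} gives $d_{GH}(X,S_T)<\nu$.

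Since $b<\beta$, the block $A$ is a simplex of $\Ri_\beta(S_A)$. We claim that it is maximal. Given $x\in N$, choose $a\in A$ with $d(x,a)>\beta-\eta$, and consider a chain from $x$ to $a$. Its first step is outer. If the chain has an inner step of weight $b$, its total weight is at least $\eta+b>\beta$. Otherwise every step has weight at least $d+\eta$, and the total is at least $d(x,a)+\eta>\beta$. So $x$ is not adjacent to $a$, which proves the claim.

By inclusion--exclusion,
\[
\sum_{T\subset A}(-1)^{|A|-|T|}\chi\big(\Ri_\beta(S_T)\big)
=\sum_{\sigma\in\Ri_\beta(S_A),\ \sigma\supset A}(-1)^{\dim\sigma}
=(-1)^{|A|-1}.
\]
If all the complexes $\Ri_\beta(S_T)$ had the same homotopy type, the left side would vanish. Hence one of them is not homotopy equivalent to $X$.
\end{proof}

\subsection{The Exact Range of Scales}
We now combine the two preceding subsections.

\thmgraph

\begin{proof}
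Write $\ell=\ell(\G)$. Assume the two inequalities, and let $d_{GH}(\G,S)<\nu$. We apply Corollary~\ref{cor:ball} with $\eta=2\nu$ and $r=\beta-2\nu$. The inequalities say that $\beta+\eta\leq2r$ and $\beta+\eta\leq\ell/3$. If $\diam(A)<\beta+\eta$, the balls $\B(a,r)$, $a\in A$, therefore meet pairwise and satisfy the hypotheses of Proposition~\ref{prop:helly}. Their intersection is contractible, so $|\Ri_\beta(S)|\simeq\G$.

Conversely, let $\ell<\infty$ and let $(\beta,\nu)$ be faithful. Taking $S=\G$ gives $\beta\leq\ell/3$, by Theorem~\ref{thm:virk}. Lemma~\ref{lem:obstruction} gives
\[
J_\G(\beta+2\nu)\leq\beta-2\nu<\ell/3 .
\]
By Proposition~\ref{prop:trisect}, this forces $\beta+2\nu\leq\ell/3$. Every $t\in(0,\beta+2\nu)$ is then the distance between two points of a shortest cycle, and such a pair has circumradius $t/2$. Hence $(\beta+2\nu)/2\leq\beta-2\nu$, that is, $6\nu\leq\beta$.
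\end{proof}

To defeat all scales with one sample, we use several blocks, each responsible for an interval of scales. Attali et al.\ \cite{attali} use a family of annuli in the same way.

\thmnoise

\begin{proof}
The first statement is Theorem~\ref{thm:graph} with $\nu=\ell/24$ and $\beta=\ell/4$.

For the second, rescale so that $\ell=12$, and identify a shortest cycle with $\R/12\mathbb Z$. Since $2\nu>1$, we can choose $1<\eta<3/2$ and $0<\mu<1/2$ with $\eta+3\mu<2\nu$. Define
\[
t_0=\eta,\qquad t_i=\min\Big\{3,\ \frac{t_{i-1}+3\eta}{2}\Big\}.
\]
Then $t_1=2\eta$. As $3\eta>3$, the sequence increases strictly until it reaches $t_m=3$ for some $m$. Let $S$ be the disjoint union of copies of the following subsets of $\G$, each copy being a block.
\begin{itemize}
\item The pair $P_1=\{6\pm\eta\}$, and the pairs $P_i=\{\pm(t_i-\eta)\}$ for $2\leq i\leq m$. For every $i$, the two points of $P_i$ are at distance $2(t_i-\eta)<4$. We give them the weight $t_{i-1}$.
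\item The hexagon $Q=\{0,2,4,6,8,10\}$, with weight $6$ on antipodal pairs and weight $3$ on all other pairs.
\item The singletons of $N$, the vertex set of a subdivision of $\G$ into edges of length at most $\mu$. We require $N$ to contain the integer points of the cycle and the points of all the pairs $P_i$.
\end{itemize}
Condition (ii) holds on $Q$ because $\eta>1$. It holds on $P_i$ because $\eta\leq2t_i-t_{i-1}\leq3\eta$. Proposition~\ref{prop:shortcut} gives $d_{GH}(\G,S)<\nu$.

If $\beta\leq\eta+\mu$, the points of $N$ are isolated in $\Ri_\beta(S)$, and the complex is disconnected. If $\beta>\eta+\mu$, the complex contains the graph $\Gamma\simeq\G$ formed by the subdivision of $\G$ and the edges joining each $u\notin N$ to $p(u)\in N$. This graph contains every vertex. Two cases remain.

\smallskip
\noindent\emph{Case 1: $\eta+\mu<\beta\leq3$.}
All weights exceed $1$. So a reduced chain from $u$ to $v$ of weight less than $\beta$ has at most two steps, and it has no inner step in $Q$. There are three possibilities.
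\begin{enumerate}[(1)]
\item All steps are outer. Then $d(u,v)<\beta-\eta$.
\item The chain is a single step within some $P_j$.
\item There is one inner step and one outer step. The inner step has weight less than $3-\eta<t_1$, so it lies in $P_1$. The chain then has weight greater than $2\eta$, and its outer step has $d<3-2\eta<1$.
\end{enumerate}
In each case, $d(u,v)<4$.

Choose $i$ with $t_{i-1}<\beta\leq t_i$, so that $P_i$ is an edge of $\Ri_\beta(S)$. Let $v\notin P_i$ be adjacent to $u\in P_i$. Possibility (2) does not occur. Possibility (3) does not occur for $i=1$, since then $\beta\leq2\eta$. It does not occur for $i>1$ either, since then $u$ is at distance greater than $2$ from $P_1$. Hence $d(u,v)<t_i-\eta$. This cannot hold for both points $u\in P_i$, so the edge $P_i$ lies in no triangle.

Deleting this edge leaves a connected complex $\mathcal L\supset\Gamma$. Map each edge $[u,v]$ of $\mathcal L$ to the geodesic from $p(u)$ to $p(v)$. The boundary of a triangle goes to a loop shorter than $12$, so the map extends to a retraction of the $2$--skeleton of $\mathcal L$ onto $\G$. Therefore
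\[
\rank H_1(\Ri_\beta(S))=\rank H_1(\mathcal L)+1>\rank H_1(\G).
\]

\noindent\emph{Case 2: $\beta>3$.}
We show that every edge of $\Ri_\beta(S)$ is homotopic, relative to its endpoints, to a path in $\Gamma$. The points of a chain of weight less than $\beta$ span a simplex, so it suffices to treat a single step $u,v$ with $w(u,v)<\beta$.

If the step is outer, then $u$, $v$, and the points of $N$ on a geodesic from $p(u)$ to $p(v)$ span a simplex. This simplex contains the required path. A step within $P_i$, or along a side of $Q$, spans a triangle with its midpoint in $N$. The other two sides of this triangle are outer steps, of weight $t_i\leq3$ or $1+\eta<3$, respectively. A short diagonal of $Q$ spans a triangle with two sides of $Q$. A long diagonal spans a triangle with a side and a short diagonal.

It follows that $H_1(\Gamma)\to H_1(\Ri_\beta(S))$ is surjective. The same homotopies take the boundary of the hexagon $Q$ to our shortest cycle. That boundary is filled by the triangles $[0,2,4]$, $[4,6,8]$, $[8,10,0]$, and $[0,4,8]$. So the surjection has a non-zero kernel, and $\rank H_1(\Ri_\beta(S))<\rank H_1(\G)$.
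\end{proof}

\section{Spaces of Curvature Bounded Above}\label{sec:cba}
A geodesic space has \emph{curvature at most $\kappa$} if it is locally $\mathrm{CAT}(\kappa)$; see \cite{bh}. Examples are metric graphs and Riemannian manifolds with sectional curvatures at most $\kappa$. By \emph{dimension} we mean the supremum of the covering dimensions of compact subsets. We put $\varpi=\pi/\sqrt\kappa$.

At the scales of Theorem~\ref{thm:cba}, balls need not be convex. We show that the intersections in Corollary~\ref{cor:ball} are nevertheless star-shaped.

\subsection{Small Triangles}
The argument compares only triangles with short sides.

\begin{definition}[$(\kappa,R)$--Space]
Let $0<R\leq2\varpi/3$, where $R=\infty$ is allowed if $\kappa\leq0$. A complete metric space is a \emph{$(\kappa,R)$--space} if any two points at distance less than $R$ are joined by a geodesic, and every geodesic triangle with all sides shorter than $R$ satisfies the $\mathrm{CAT}(\kappa)$ inequality.
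\end{definition}

The following is a standard consequence of Alexandrov's patchwork. The derivation is given in the Appendix.

\begin{proposition}[Small Triangles Are Thin]\label{prop:thin}
A compact geodesic space $X$ of curvature at most $\kappa$ is a $(\kappa,R)$--space whenever $0<R\leq\min\{\ell(X),2\varpi\}/3$.
\end{proposition}

Let $Y$ be a $(\kappa,R)$--space, and put $R_0=\min\{R,\varpi/2\}$. Comparison with the model plane gives two properties.
\begin{enumerate}
\item[(P1)] If $d(y,z)<R$, the geodesic $[y,z]$ is unique and depends continuously on $z$.
\item[(P2)] Let $d(y,z)<R$ and $d(x,y),d(x,z)\leq t<R_0$. Then $d(x,w)\leq t$ for all $w\in[y,z]$. The inequality is strict if $d(x,z)<t$ and $w\neq y$.
\end{enumerate}
In particular, small balls are convex and $\mathrm{CAT}(\kappa)$. If $Y$ is compact, the classical nerve theorem shows that it has the homotopy type of a finite complex. We also need two local facts. Let $\Sigma_y$ be the completed space of directions at $y$, with the angle metric.
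\begin{enumerate}
\item[(P3)] Let $[y,z]$ and $[y,a]$ be non-constant geodesics that meet at angle $\alpha$, and let $z_s\in[y,z]$ be at distance $s$ from $y$. Then $d(z_s,a)\leq d(y,a)-s\cos\alpha+o(s)$. This is the first variation formula \cite[II.3.6]{bh}, applied to a point of $[y,a]$ near $y$.
\item[(P4)] The space $\Sigma_y$ is $\mathrm{CAT}(1)$ \cite[II.3.19]{bh}. If $\dim Y\leq n<\infty$, then $\dim\Sigma_y\leq n-1$ \cite[Theorem A]{kleiner}.
\end{enumerate}

\subsection{Circumradii and Intersections of Balls}
Let $\sn(t)$ be $\sin(\sqrt\kappa\,t)$, $t$, or $\sinh(\sqrt{-\kappa}\,t)$ according as $\kappa$ is positive, zero, or negative. Put
\[
c_n=\sqrt{\frac{2n}{n+1}},\qquad\theta_n=\arccos\Big(\frac{-1}{n+1}\Big),
\]
with $c_\infty=\sqrt2$, $\theta_\infty=\pi/2$, and $\infty-1=\infty$. The half-angle formulas give $2\cos(\theta_n/2)=c_n$ and $\sin(\theta_{n-1}/2)=1/c_n$ for $n\geq1$. The first identity implies that
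\begin{equation}\label{eqn:sn}
c_n\sn(D/2)<\sn(D)\qquad\text{for }0<D<\theta_n/\sqrt\kappa .
\end{equation}
For finite $D$ with $0\leq D\leq\theta_n/\sqrt\kappa$, we may therefore define $J_{\kappa,n}(D)\in[0,\varpi/2]$ by
\begin{equation}\label{eqn:J}
\sn\big(J_{\kappa,n}(D)\big)=c_n\sn(D/2).
\end{equation}
This function is continuous and increasing. In the range of \eqref{eqn:sn}, it satisfies $J_{\kappa,n}(D)<\min\{D,\varpi/2\}$.

Jung's inequality was proved for $\mathrm{CAT}(\kappa)$ spaces by Lang and Schroeder \cite{lang-schroeder}, and in terms of the dimension by Caprace and Lytchak \cite{caprace-lytchak}. We need a version that compares only small triangles and assumes no prior bound on the circumradius.

\begin{proposition}[Jung's Inequality]\label{prop:jung}
Let $Y$ be a $(\kappa,R)$--space of dimension at most $n$, where $1\leq n\leq\infty$ and $R\leq\theta_n/\sqrt\kappa$. Every non-empty finite set $A\subset Y$ of diameter $D<R$ satisfies $\rad(A)\leq J_{\kappa,n}(D)$.
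\end{proposition}

\begin{proof}
For finite $n$ we use induction, for all $\kappa$ at once. The cases $n=1$ and $n=\infty$ will not use the inductive hypothesis. We may assume that $D>0$. Put $f(y)=\max_{a\in A}d(y,a)$ and $m=\inf f\leq D$. Suppose that $m>J:=J_{\kappa,n}(D)$.

On $[J,D]$, the function $\sn$ is increasing or concave, and $\sn(D)>\sn(J)$ by \eqref{eqn:sn}. So $\sn(t)>c_n\sn(D/2)$ for all $t\in[m,D]$. By compactness, there is $\alpha\in(0,\theta_{n-1})$ such that
\begin{equation}\label{eqn:alpha}
\frac{\sn(D/2)}{\sn(t)}\leq\sin\frac\alpha2\qquad\text{for all }t\in[m,D].
\end{equation}

We next choose $\gamma\in(0,\pi/2)$, independent of $y$, such that every non-empty finite subset of $\Sigma_y$ of diameter at most $\alpha$ lies in an open ball of radius $\gamma$.
\begin{itemize}
\item If $n=\infty$, then $\alpha<\pi/2$, and any $\gamma\in(\alpha,\pi/2)$ works.
\item If $n=1$, then $\Sigma_y$ contains no arc, by (P4). Its distinct points are thus at distance at least $\pi>\alpha$, and any $\gamma$ works.
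\item If $2\leq n<\infty$, then $\Sigma_y$ is a $(1,\theta_{n-1})$--space of dimension at most $n-1$. By induction, any $\gamma\in(J_{1,n-1}(\alpha),\pi/2)$ works.
\end{itemize}

Apply Ekeland's variational principle \cite{ekeland} in the complete space $Y$, starting from a point of $A$. It gives $y\in Y$ with $f(y)\leq D$ and
\begin{equation}\label{eqn:ekeland}
f(z)\geq f(y)-\tfrac12\cos\gamma\cdot d(y,z)\qquad\text{for all }z\in Y.
\end{equation}
Let $t=f(y)\in[m,D]$ and $A_y=\{a\in A\mid d(y,a)=t\}$. For $a,b\in A_y$, the triangle with vertices $y,a,b$ is isosceles and has sides shorter than $R$. Its comparison angle $\bar\alpha$ at $y$ satisfies
\[
\sin\frac{\bar\alpha}{2}=\frac{\sn(d(a,b)/2)}{\sn(t)}.
\]
By \eqref{eqn:alpha}, the directions from $y$ to the points of $A_y$ form a set of diameter at most $\alpha$.

Directions of geodesics are dense in $\Sigma_y$. So some geodesic $[y,z]$ makes an angle less than $\gamma$ with $[y,a]$ for every $a\in A_y$. The other points of $A$ do not affect $f$ near $y$. Now (P3) gives $f(z_s)\leq f(y)-s\cos\gamma+o(s)$, which contradicts \eqref{eqn:ekeland}.
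\end{proof}

To find a center for the intersection of balls, we apply Jung's inequality inside a substitute for the convex hull of $A$.

\begin{lemma}[Star-Shaped Intersections]\label{lem:star}
Let $X$ be a compact $(\kappa,R)$--space of dimension at most $n$, where $1\leq n\leq\infty$ and $R\leq\theta_n/\sqrt\kappa$. Let $A\subset X$ be non-empty and finite, with $\diam(A)<R$ and $\rad(A)<r\leq R_0$. Then $U=\bigcap_{a\in A}\B(a,r)$ is contractible.
\end{lemma}

\begin{proof}
Put $f(x)=\max_{a\in A}d(x,a)$, so that $U=\{f<r\}$ is non-empty. Define
\[
H=\{y\in X\mid d(x,y)\leq f(x)\text{ for all }x\in U\}.
\]
This set is compact and contains $A$. By (P2), it contains $[y,z]$ whenever $y,z\in H$ and $d(y,z)<R$. So $H$, with the restricted metric, is a $(\kappa,R)$--space of dimension at most $n$. Let $c$ minimize $f$ on $H$. Proposition~\ref{prop:jung}, applied in $H$, gives $f(c)<R_0$.

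We claim that $c\in U$. Suppose not, and pick $x\in U$. Then $f(x)<f(c)$ and $d(c,x)\leq f(x)<R$. By the strict form of (P2), every $w\in[c,x]$ other than $c$ has $f(w)<f(c)$, and so lies outside $H$. Choose such a $w$ with $f(c)+2d(c,w)<R_0$.

Let $z$ be a point of $H$ nearest to $w$. Then $d(z,w)\leq d(c,w)$, so $d(z,c)\leq2d(c,w)$ and $f(z)<R_0$. Choose $a\in A$ with $d(z,a)=f(z)\geq f(c)>0$. The geodesic $[z,a]$ lies in $H$. By (P3) and the choice of $z$, it makes an angle of at least $\pi/2$ with $[z,w]$. The triangle with vertices $z,w,a$ has sides shorter than $R_0$, and its comparison angle at $z$ is also at least $\pi/2$. The law of cosines then gives $d(z,a)\leq d(w,a)$. Thus $f(z)\leq f(w)<f(c)$, contrary to the choice of $c$. This proves the claim.

Since $c\in H$, every $x\in U$ satisfies $d(c,x)\leq f(x)<R$. Since $c\in U$ as well, (P2) gives $[c,x]\subset U$. By (P1), these geodesics contract $U$ to $c$.
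\end{proof}

\subsection{Homotopy Equivalence}
Lemma~\ref{lem:star} shows that the obstruction of Lemma~\ref{lem:obstruction} is the only one below $\Delta(X)$.

\thmcba

\begin{proof}
Necessity is Lemma~\ref{lem:obstruction}. By Proposition~\ref{prop:thin}, $X$ is a $(\kappa,R)$--space for $R=\Delta(X)$. Proposition~\ref{prop:jung} gives $J_X(\beta+2\nu)\leq J_{\kappa,n}(\beta+2\nu)$, so only sufficiency remains.

Assume that $J_X(\beta+2\nu)\leq\beta-2\nu$ and $d_{GH}(X,S)<\nu$. Choose a correspondence of distortion $\eta<2\nu$, and put $r=\min\{\beta-\eta,\varpi/2\}$. Then $0<r\leq R_0$. Let $A$ be non-empty and finite with $\diam(A)<\beta+\eta$. The hypothesis gives $\rad(A)\leq\beta-2\nu<\beta-\eta$, and Proposition~\ref{prop:jung} gives $\rad(A)<\varpi/2$. So $\rad(A)<r$. By Lemma~\ref{lem:star} and Corollary~\ref{cor:ball}, $|\Ri_\beta(S)|\simeq X$.
\end{proof}

The same argument contains the optimal noise-free ranges for graphs \cite{virk} and for spheres \cite{lmo}.

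\begin{corollary}[Hausmann's Theorem up to $\Delta$]
For $X$ as in Theorem~\ref{thm:cba} and every finite $\beta$ with $0<\beta\leq\Delta(X)$, we have $|\Ri_\beta(X)|\simeq X$.
\end{corollary}

\begin{proof}
Take $\eta=0$ and $r=\min\{\beta,\varpi/2\}$. If $\diam(A)<\beta$, then $\rad(A)<r$ by Proposition~\ref{prop:jung}. Apply Lemma~\ref{lem:star} and Corollary~\ref{cor:ball}.
\end{proof}

The explicit bounds in Theorem~\ref{thm:cba} are attained in every dimension. Dimension one is covered by Theorem~\ref{thm:graph}.

\begin{corollary}[Constant Curvature]\label{cor:forms}
Let $M$ be a closed connected Riemannian $n$--manifold of constant curvature $\kappa$, with $n\geq2$, and let $0<\beta\leq\Delta(M)$. Then $(\beta,\nu)$ is faithful for $M$ if and only if
\[
\beta+2\nu\leq\Delta(M)\quad\text{and}\quad J_{\kappa,n}(\beta+2\nu)\leq\beta-2\nu .
\]
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:cba}. Write $\Delta=\Delta(M)$. We first find a finite set $A\subset M$ with $\diam(A)\leq\Delta\leq\rad(A)$.

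Suppose that $M$ is not simply connected. A shortest non-contractible loop is an isometrically embedded circle, and its length is at most $\varpi$. A contractible closed geodesic lifts to a closed geodesic of the model space, so it exists only for $\kappa>0$ and has length at least $2\varpi$. Hence $\ell(M)$ is the length of a shortest non-contractible loop, and $\Delta=\ell(M)/3$. Proposition~\ref{prop:trisect} provides $A$.

Otherwise, $M$ is the unit sphere after rescaling, and $\Delta=\theta_n$. Let $A$ be the vertex set of an inscribed regular $(n+1)$--simplex, which has diameter $\theta_n$. The Euclidean convex hull of $A$ contains the ball of radius $1/(n+1)$ about the origin. So for each unit vector $x$, some $a\in A$ has $\langle x,a\rangle\leq-1/(n+1)$. Thus $\rad(A)\geq\theta_n$.

Now let $(\beta,\nu)$ be faithful. Lemma~\ref{lem:obstruction} gives $J_M(\beta+2\nu)\leq\beta-2\nu<\Delta$. In view of $A$, this forces $\beta+2\nu\leq\Delta$.

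It remains to show that $J_M(\beta+2\nu)\geq J_{\kappa,n}(D)$ for every $0<D<\beta+2\nu$. In the model space, place $n+1$ points $\tilde a_i$ at distance $J_{\kappa,n}(D)$ from a point $o$, with pairwise angles $\theta_{n-1}$ at $o$. Their pairwise distances equal $D$. Every direction at $o$ makes an angle of at least $\pi/2$ with some $[o,\tilde a_i]$, so their circumradius is $J_{\kappa,n}(D)$.

The images $a_i\in M$ form a set of diameter at most $D$. Suppose that $x\in M$ is within distance $t\leq D$ of all of them. Choose a lift of $x$ within distance $t$ of each $\tilde a_i$. These lifts have pairwise distances at most $3D<\ell(M)$, so they coincide. Hence $t\geq J_{\kappa,n}(D)$, as required.
\end{proof}

\begin{remark}
For $\kappa=0$, the condition $J_{0,n}(\beta+2\nu)\leq\beta-2\nu$ reads $\beta\geq C_n\nu$, where $C_n=2(2+c_n)/(2-c_n)$. Thus $C_1=6$, $C_2=4+2\sqrt3$, and $C_n$ increases to $6+4\sqrt2$. Below the convexity radius, these ratios are sufficient by \cite{oudot-waas}. Corollary~\ref{cor:forms} shows that $C_n$ is necessary for every closed flat $n$--manifold.
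\end{remark}

\section{Embedded Metric Graphs}\label{sec:embedded}
An \emph{embedded metric graph} is a set $\G\subset\R^d$ whose induced length metric $d_\G$ makes it a metric graph. Its \emph{distortion} $\delta(\G)$ is the supremum of $d_\G(x,y)/\|x-y\|$ over distinct $x,y\in\G$.

Distances measured in a Euclidean sample can differ from $d_\G$ by a large factor, so balls of a fixed radius are no longer a suitable cover. We apply the nerve lemma to sets adapted to the sample.

\subsection{Path Metric}
We use the metric of \cite{fasy,majhi-graph}.

\begin{definition}[Path Metric]
An \emph{$\eps$--path} in $S\subset\R^d$ is a finite sequence of points of $S$ whose consecutive terms are at Euclidean distance less than $\eps$. Its length is the sum of these distances. We write $d^\eps(a,b)$ for the infimum of the lengths of $\eps$--paths from $a$ to $b$, and $\Ri^\eps_\beta(S)$ for the Vietoris--Rips complex of $(S,d^\eps)$.
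\end{definition}

The next estimate slightly refines the one in \cite{majhi-graph}.

\begin{proposition}[Path Estimates]\label{prop:paths}
Assume that $4d_H(\G,S)<\eps$ and $\delta(\G)\leq\delta$. If $x,y\in\G$ and $a,b\in S$ satisfy $\|x-a\|,\|y-b\|<\eps/4$, then
\[
d_\G(x,y)<\delta\Big(\|a-b\|+\frac\eps2\Big)
\quad\text{and}\quad
\|a-b\|\leq d^\eps(a,b)\leq2d_\G(x,y)+\frac\eps2 .
\]
\end{proposition}

\begin{proof}
The first two inequalities follow from the triangle inequality. For the last, put $t=d_\G(x,y)$. Divide a geodesic from $x$ to $y$ into $k=\lfloor2t/\eps\rfloor+1$ equal arcs. Choose a point of $S$ at distance less than $\eps/4$ from each division point, using $a$ and $b$ at the ends. Each step is shorter than $t/k+\eps/2<\eps$. The total length is at most $t+k\eps/2\leq2t+\eps/2$.
\end{proof}

\subsection{Homotopy Equivalence for Euclidean Samples}
The following lemma isolates the three implications that the proof needs.

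\begin{lemma}[Path Criterion]\label{lem:path}
Let $\Cor\subset\G\times S$ be a correspondence and $\mu>0$. Assume that for all $(x,a),(y,b)\in\Cor$,
\begin{enumerate}[(i)]
\item $\|a-b\|<\eps$ implies $d_\G(x,y)<2\mu$;
\item $d^\eps(a,b)<\beta$ implies $d_\G(x,y)<\ell(\G)/3$;
\item $d_\G(x,y)<\mu$ implies $d^\eps(a,b)\leq\beta/2$.
\end{enumerate}
Then $|\Ri^\eps_\beta(S)|\simeq\G$.
\end{lemma}

\begin{proof}
For $v\in S$, fix $(x_v,v)\in\Cor$, and define the open set
\[
U_v=\bigcup\big\{\B(x,\mu)\ \big|\ (x,a)\in\Cor,\ d^\eps(v,a)<\beta/2\big\},
\]
where the balls are taken in $(\G,d_\G)$. We check the hypotheses of Proposition~\ref{prop:nerve} for $\K=\Ri^\eps_\beta(S)$.

Let $z\in\G$, and choose $(z,c)\in\Cor$. Then $z\in U_c$. If $z\in U_v$, then (iii) and the triangle inequality give $d^\eps(v,c)<\beta$. This proves (b). Combined with (ii), it also shows that $U_v\subset\B(x_v,\ell(\G)/3)$.

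Each $U_v$ is connected. Indeed, let $(x,a)\in\Cor$ with $d^\eps(v,a)<\beta/2$. Take an $\eps$--path from $v$ to $a$ of length less than $\beta/2$, with at least two terms. Choose corresponding points of $\G$ along it, beginning with $x_v$ and ending with $x$. The balls of radius $\mu$ about these points are connected and lie in $U_v$. Consecutive balls meet, by (i).

Next, let $u,v$ be adjacent in $\K$. Take an $\eps$--path from $u$ to $v$ of length less than $\beta$. The step containing its halfway point has endpoints $a,b$ with $d^\eps(u,a)<\beta/2$ and $d^\eps(b,v)<\beta/2$. By (i), the balls $\B(x_a,\mu)\subset U_u$ and $\B(x_b,\mu)\subset U_v$ meet. Moreover, $d_\G(x_u,x_v)<\ell(\G)/3$ by (ii).

Proposition~\ref{prop:helly} now shows that $U_\sigma$ is contractible for every simplex $\sigma$. This proves (a).
\end{proof}

\thmemb

\begin{proof}
Let $\Cor=\{(x,a)\in\G\times S\mid\|x-a\|<\eps/4\}$ and $\mu=3\delta\eps/4$. By Proposition~\ref{prop:paths}, the three conditions of Lemma~\ref{lem:path} follow, in order, from
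\[
\delta\Big(\eps+\frac\eps2\Big)=2\mu,\qquad
\delta\Big(\beta+\frac\eps2\Big)\leq\frac\ell3,\qquad
2\mu+\frac\eps2=\frac{(3\delta+1)\eps}{2}\leq\frac\beta2 .\qedhere
\]
\end{proof}

The powers of $\delta$ in Theorem~\ref{thm:emb} cannot be improved.

\begin{proposition}[Optimal Order]\label{prop:order}
Let $\delta\geq16$ and $0<\ell<\infty$. There are an arc $\G_0$, a simple closed curve $\G_1$, and a set $S$ in $\R^3$ such that
\[
\delta(\G_i)\leq\delta,\qquad\ell(\G_i)\geq\ell,\qquad d_H(\G_i,S)<\frac{\pi\ell}{2\delta^2}\qquad(i=0,1).
\]
For $\eps=2\pi\ell/\delta^2$, we have $|\Ri^\eps_\beta(S)|\not\simeq\G_0$ if $\beta\leq\delta\eps/15$, and $|\Ri^\eps_\beta(S)|\not\simeq\G_1$ if $\beta\geq\ell/\delta$.
\end{proposition}

The proof is in the Appendix. Since $\G_0\not\simeq\G_1$, no procedure can infer the homotopy type from $S$, $\delta$, and $\ell$ at this level of noise.

\section{Conclusion}
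For a metric graph with a cycle, the faithful pairs form the triangle $0<6\nu\leq\beta\leq\ell/3-2\nu$, and the noise threshold is $\ell/24$. Under an upper curvature bound, faithfulness below $\Delta(X)$ is decided by the function $J_X$ alone.

Two questions remain open. First, Theorem~\ref{thm:emb} is optimal only up to absolute factors, and we do not know the best constants. Second, when $\kappa>0$, a particular space of variable curvature may have faithful pairs with $\beta+2\nu>\Delta(X)$. The inequality $J_X(\beta+2\nu)\leq\beta-2\nu$ is still necessary there, and it would be interesting to know how far it remains sufficient.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
If $X$ is $\mathrm{CAT}(\kappa)$, there is nothing to prove. Otherwise, \cite[II.4.16]{bh} states that $\ell=\ell(X)<2\varpi$ and that points at distance less than $\ell/2$ are joined by a unique geodesic. By the Arzel\`a--Ascoli theorem, these geodesics depend continuously on their endpoints.

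In a triangle of perimeter less than $\ell$, each vertex is at distance less than $\ell/2$ from every point of the opposite side. The triangle is therefore swept out by a continuous family of geodesics from that vertex. By Alexandrov's patchwork \cite[II.4.9]{bh}, its angles do not exceed its comparison angles.

Cutting a triangle along a geodesic from a vertex to the opposite side does not increase the perimeter. So the angle comparison also holds for both pieces. Alexandrov's lemma then gives the $\mathrm{CAT}(\kappa)$ inequality for all triangles of perimeter less than $\ell$, as in \cite[II.1.7]{bh}. These include all triangles with sides shorter than $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Rescale so that $\ell=4\delta$. The bound on $d_H$ becomes $2\pi/\delta$, and $\eps=8\pi/\delta$. Let $S$ be the unit circle in $\R^2\times\{0\}$.

Obtain $\G_0$ from $S$ by deleting an open minor arc whose chord has length $2\pi/\delta$. Then $\ell(\G_0)=\infty$ and $d_H(\G_0,S)<2\pi/\delta$. For two points at intrinsic distance at most $\pi$, the ratio of intrinsic to Euclidean distance is at most $\pi/2$. Any other two points have intrinsic distance less than $2\pi$ and Euclidean distance at least $2\pi/\delta$. Hence $\delta(\G_0)\leq\delta$.

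Let $\G_1$ be the curve $t\mapsto(\cos t,\sin t,g(t))$. Here $g$ is a continuous, piecewise linear, $2\pi$--periodic function with slopes $\pm\sqrt{(2\delta/\pi)^2-1}$, oscillating fast enough that $|g|<2\pi/\delta$. Then $d_H(\G_1,S)<2\pi/\delta$. The curve has constant speed $2\delta/\pi$, so $\ell(\G_1)=4\delta$. Two points at angular distance $t\leq\pi$ have intrinsic distance $2\delta t/\pi$ and Euclidean distance at least $2\sin(t/2)\geq2t/\pi$. Hence $\delta(\G_1)\leq\delta$.

We have $d^\eps\leq\pi$ on $S$. For $\beta\geq\ell/\delta=4$, every finite subset of $S$ is therefore a simplex. The complex is contractible, while $\G_1$ is not.

Now let $\beta\leq\delta\eps/15=8\pi/15<\sqrt3$. Every simplex of $\Ri^\eps_\beta(S)$ has Euclidean diameter less than $\sqrt3$. By the planar Jung inequality, it lies in a disk of radius less than $1$, with center $q$, say. Each of its vertices $a$ then satisfies $\langle a,q\rangle>0$. So the inclusion of $S$ extends linearly to a map $|\Ri^\eps_\beta(S)|\to\R^2\setminus\{0\}$. A sufficiently fine inscribed polygon is a loop in the complex, and its image winds once around the origin. The complex is not contractible, while $\G_0$ is.
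\end{proof}

\end{document}
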